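\documentclass[]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,dsfont}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{{\mathds{N}}}
\newcommand{\Z}{{\mathds{Z}}}
\newcommand{\R}{{\mathds{R}}}
\newcommand{\C}{{\mathds{C}}}
\newcommand{\A}{{\mathfrak{A}}}
\newcommand{\B}{{\mathfrak{B}}}
\newcommand{\Cc}{{\mathfrak{C}}}
\newcommand{\D}{{\mathfrak{D}}}
\newcommand{\U}{{\mathfrak{U}}}
\newcommand{\M}{{\mathfrak{M}}}
\newcommand{\Lip}{{\mathsf{L}}}
\newcommand{\SLip}{{\mathsf{S}}}
\newcommand{\TLip}{{\mathsf{T}}}
\newcommand{\PLip}{{\mathsf{P}}}
\newcommand{\QLip}{{\mathsf{Q}}}
\newcommand{\Hil}{{\mathscr{H}}}
\newcommand{\Mod}{{\mathscr{Q}}}
\newcommand{\StateSpace}{{\mathscr{S}}}
\newcommand{\Fell}[1]{{\mathscr{I}({#1})}}
\newcommand{\Ball}[1]{{K({#1})}}
\newcommand{\sa}[1]{{\mathfrak{sa}({#1})}}
\newcommand{\dom}[1]{{\operatorname{dom}({#1})}}
\newcommand{\dist}{{\mathsf{dist}}}
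\newcommand{\dprop}{{\mathsf{\Lambda}^\ast}}
\newcommand{\Kantorovich}[1]{{\mathsf{mk}_{#1}}}
\newcommand{\Haus}{{\mathsf{Haus}}}
\newcommand{\qcms}{quantum compact metric space}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Continuous fields as continuous families of quantum metric spaces]{Continuous fields of C*-algebras as continuous families of quantum metric spaces, and the local topology of the propinquity}
\author{Claude}
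\date{Autonomous unpublished manuscript}

\subjclass[2000]{Primary: 46L89, 46L30, 58B34.}
\keywords{Noncommutative metric geometry, Gromov-Hausdorff propinquity, Leibniz Lip-norms, continuous fields, Fell topology, nuclearity, property (T).}

\begin{abstract}
We prove that the quotients of any unital separable C*-algebra carry Leibniz Lip-norms which vary continuously from the Fell topology to the Gromov-Hausdorff propinquity. Hence every countably generated unital continuous field, over any base, is a continuous family of quantum compact metric spaces. The converse holds over the Baire space, and a single compact family contains every unital separable C*-algebra. We then ask when convergent sequences can be interpolated by paths. The propinquity is locally path connected at every nuclear C*-algebra, while property (T) produces a dense set of points at which it is not locally connected. Unlike the Gromov-Hausdorff distance and Rieffel's quantum distance, the propinquity is therefore not topologically equivalent to any length metric.
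\end{abstract}
\maketitle

\section{Introduction}

Quantum versions of the Gromov-Hausdorff distance \cite{Rieffel00,Latremoliere13,Latremoliere13b} give a meaning to the statement that two C*-algebras, each carrying a quantum metric, are close. C*-algebra theory has older ways to let an algebra vary, namely inductive limits and continuous fields. Much work has gone into showing, one class at a time, that such variations can be made metric. This was done for quantum tori \cite{Rieffel00,Latremoliere13c}, for families of AF algebras indexed by their classification data \cite{AL15}, for quotients of certain AF algebras \cite{Aguilar19}, and for Bunce-Deddens algebras \cite{ALR,FLP}; see \cite{CJ} for a recent example. We prove here that it can always be done. We then use this fact to show that the local topology of the space of quantum compact metric spaces is sensitive to amenability and to property (T).

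All C*-algebras, subalgebras, *-morphisms and representations below are unital. We fix a constant $\Omega\geq 1$ for the whole paper.

\begin{definition}[{\cite{Rieffel00,Latremoliere15}}]\label{d:qcms}
A \emph{\qcms} $(\A,\Lip)$ consists of a C*-algebra $\A$ and a lower semicontinuous seminorm $\Lip:\sa{\A}\to[0,\infty]$ on its self-adjoint part, called a \emph{Lip-norm}, such that:
\begin{enumerate}
\item $\dom{\Lip}=\{a:\Lip(a)<\infty\}$ is dense, and $\Lip$ vanishes exactly on $\R 1$,
\item the metric $\Kantorovich{\Lip}(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ induces the weak* topology on the state space $\StateSpace(\A)$,
\item for all $a,b\in\dom{\Lip}$:
\[
\max\{\Lip(\Re(ab)),\Lip(\Im(ab))\}\leq\Omega\left(\|a\|\Lip(b)+\Lip(a)\|b\|\right).
\]
\end{enumerate}
We call $\Lip$ \emph{Leibniz} when (3) holds with $1$ in place of $\Omega$. We write $\Ball{\Lip}=\{a\in\sa{\A}:\Lip(a)\leq1\}$.
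\end{definition}

Given (1), Condition (2) holds if and only if $\Ball{\Lip}$ is totally bounded modulo $\R1$ \cite[Proposition 1.3]{Ozawa05}. Closed bounded subsets of $\Ball{\Lip}$ are then compact, and $\A$ is separable.

\begin{definition}[{\cite{Latremoliere13b,Latremoliere14,Latremoliere15}}]
A \emph{tunnel} $(\D,\TLip,\pi_1,\pi_2)$ from $(\A_1,\Lip_1)$ to $(\A_2,\Lip_2)$ is a {\qcms} $(\D,\TLip)$ with *-epimorphisms $\pi_j:\D\to\A_j$ such that $\Lip_j(a)=\inf\{\TLip(d):\pi_j(d)=a\}$ for all $a\in\sa{\A_j}$. Its \emph{extent} is:
\[
\max_{j\in\{1,2\}}\Haus_{\Kantorovich{\TLip}}\left(\StateSpace(\D),\{\varphi\circ\pi_j:\varphi\in\StateSpace(\A_j)\}\right),
\]
where $\Haus$ denotes Hausdorff distance. The \emph{propinquity} $\dprop$ between two spaces is the infimum of the extents of the tunnels between them.
\end{definition}

By the cited works, $\dprop$ is a metric on the set $\Mod$ of {\qcms s}, taken up to *-isomorphisms which preserve the Lip-norms. Our parameter spaces are the following.

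\begin{definition}[{\cite{Fell}}]\label{d:fell}
Let $\U$ be a separable C*-algebra. For $u\in\U$ and a closed two-sided ideal $I$, let $u_I$ be the class of $u$ in $\U/I$. The \emph{Fell space} $\Fell{\U}$ is the set of proper closed two-sided ideals, with the weakest topology making all maps $I\mapsto\|u_I\|$ continuous. It is compact and metrizable.

A \emph{countably generated continuous field} over a topological space $X$ is a family $(\A_x)_{x\in X}$ of nonzero C*-algebras with a sequence of bounded self-adjoint sections $s_j$, such that $1$ and the elements $s_j(x)$ generate $\A_x$, and $x\mapsto\|p(s_1(x),s_2(x),\ldots)\|$ is continuous for each noncommutative polynomial $p$.
\end{definition}

Our starting point is the work of Aguilar, Latr\'emoli\`ere and Rainone \cite{ALR}. They proved that Bunce-Deddens algebras are metric limits of circle algebras and form a continuous family over the Baire space. Their Lip-norms are not known to share a Leibniz constant, so their results concern Rieffel's distance $\dist_q$, which does not see the product. Farsi, Latr\'emoli\`ere and Packer \cite{FLP} later obtained convergence for the propinquity, and for its spectral refinement, under a boundedness assumption on the inductive sequence. Aguilar \cite{Aguilar19} studied continuity from the Fell topology for quotients of AF algebras. Li \cite{Li06} gave criteria for the $\dist_q$-continuity of a field whose Lip-norms are already given.

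Two questions arise. First, which families of C*-algebras can be made continuous for the propinquity? Second, the parameter spaces in \cite{AL15,Aguilar19,ALR} are totally disconnected: can a convergent sequence always be replaced by a path? For compact metric spaces the second answer is yes, because the Gromov-Hausdorff distance is geodesic \cite{INT}. We prove the following.
\begin{itemize}
\item For every separable C*-algebra $\U$, there are Leibniz Lip-norms $\Lip_I$ such that $I\mapsto(\U/I,\Lip_I)$ is continuous from $\Fell{\U}$ to $\Mod$ (Theorem (\ref{t:main})). Thus every countably generated continuous field is a continuous family for the propinquity. Over zero-dimensional separable metrizable bases, there are no other continuous families (Theorem (\ref{t:field})).
\item The space $\Mod$ is locally path connected at $(\A,\Lip)$ whenever $\A$ is nuclear (Theorem (\ref{t:nuclear})).
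\item Some limit of full matrix algebras cannot be reached by any path of spaces with finite dimensional representations (Theorem (\ref{t:rigid})). Moreover, $\Mod$ fails to be locally connected at a dense set of points (Theorem (\ref{t:dense})).
\end{itemize}
Our Lip-norms depend on choices and differ from those of \cite{ALR}. We obtain no modulus of continuity, and we do not determine all the points at which $\Mod$ is locally connected.

The main difficulty is that quotients of Leibniz seminorms need not be Leibniz, so one cannot simply push a Lip-norm from $\U$ to its quotients. We instead define seminorms on each quotient by means of all operators which almost commute with a given finite set. Several ingredients come from earlier work. Pivots are due to Latr\'emoli\`ere \cite{Latremoliere13}, who used almost central ones for quantum tori \cite{Latremoliere13c}. Rieffel \cite{Rieffel11} related Leibniz seminorms to Arveson's formula for the distance to a subalgebra. Jekel and Landry \cite{JL} define Lipschitz seminorms from generators by a supremum of a similar kind. Our use of nuclearity follows an argument of Haagerup and R{\o}rdam \cite{HR}, and leads to the type of distance studied by Kerr and Li \cite{KL}. Our use of property (T) is in the tradition of Wassermann \cite{Wassermann} and of Manuilov and Thomsen \cite{MT}.

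The paper proceeds as follows. The second section turns convergence of ideals and of Lipschitz balls into convergence for the propinquity. The third section constructs the Lip-norms on quotients, and the fourth applies them to continuous fields. The fifth section builds paths near nuclear C*-algebras. The last section shows that such paths do not exist in general.

\section{Convergence from quasicentral pivots}

We first record what a tunnel does to elements of a Lipschitz ball. By compactness, the infimum in the definition of a tunnel is attained.

\begin{notation}
A finite set $G\subseteq\sa{\A}$ is an \emph{$\eta$-net} for a Lip-norm $\Lip$ when $\Haus(\Ball{\Lip},G+\R1)\leq\eta$ in norm. Given a tunnel $(\D,\TLip,\pi_1,\pi_2)$, we call $\pi_2(d)$ a \emph{transport} of $\pi_1(d)$ when $d\in\Ball{\TLip}$. Every element of $\Ball{\Lip_1}$ has a transport, which lies in $\Ball{\Lip_2}$.
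\end{notation}

\begin{lemma}\label{l:transport}
Let $(\D,\TLip,\pi_1,\pi_2)$ be a tunnel of extent $\chi\leq1$.
\begin{enumerate}
\item If $d\in\dom{\TLip}$ then $\|d\|\leq\|\pi_j(d)\|+\chi\TLip(d)$ for $j\in\{1,2\}$.
\item If $G\subseteq\Ball{\Lip_1}$ is an $\eta$-net, then any choice of transports of its elements is an $(\eta+2\chi)$-net for $\Lip_2$.
\item Let $p$ be a polynomial and $d=(d_1,\ldots,d_r)$ a tuple with $\TLip(d_i)\leq R$ and $\|\pi_1(d_i)\|\leq R$. Then
$\left|\|p(\pi_1(d))\|^2-\|p(\pi_2(d))\|^2\right|\leq C\chi$,
where $C$ depends only on $p$, $R$ and $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each state of $\D$ is within $\chi$ of a state which factors through $\pi_j$. This gives (1).

For (2), lift $b\in\Ball{\Lip_2}$ to $d\in\Ball{\TLip}$. Choose $g\in G$ and $t\in\R$ with $\|\pi_1(d)-g-t\|\leq\eta$. Apply (1) to $d-d_g-t$, where $d_g\in\Ball{\TLip}$ defines the transport of $g$.

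For (3), we have $\|d_i\|\leq2R$ by (1). By induction on the degree, the Leibniz inequality bounds $\TLip$ on the real and imaginary parts of each monomial in $d$. It therefore bounds $\TLip(p(d)^\ast p(d))$, and we apply (1) to this element.
\end{proof}

We say that tuples $x^n$, in possibly different C*-algebras, converge \emph{strongly} to a tuple $x$ when $\|p(x^n)\|\to\|p(x)\|$ for all *-polynomials $p$. In this case $p(x)\mapsto(p(x^n))_n$ extends to an injective *-morphism into the quotient of the product of these algebras by their direct sum, and the same holds along any subsequence. Hence norms of matrices of polynomials converge too, as do the endpoints of the spectra of self-adjoint such matrices. This remark also applies to convergent sequences in $\Fell{\U}$.

\begin{lemma}\label{l:tuples}
Assume that $(\B_n,\SLip_n)$ converges to $(\A,\Lip)$. There is a relation $b_n\rightsquigarrow a$, between elements $a\in\sa{\A}$ and sequences $b_n\in\sa{\B_n}$ indexed by infinite subsets of $\N$, which passes to subsequences and satisfies:
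\begin{enumerate}
\item if $\Lip(a)\leq R$, then $b_n\rightsquigarrow a$ for some $(b_n)_{n\in\N}$ with $\SLip_n(b_n)\leq R$,
\item if $(b_n)$ is bounded and $\SLip_n(b_n)\leq R$, then $b_n\rightsquigarrow a$ along a subsequence, for some $a$ with $\Lip(a)\leq R$,
\item if $b_n^i\rightsquigarrow a^i$ for $i=1,\ldots,r$, then $(b_n^1,\ldots,b_n^r)$ converges strongly to $(a^1,\ldots,a^r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix tunnels $(\D_n,\TLip_n,\pi_n,\rho_n)$ from $(\A,\Lip)$ to $(\B_n,\SLip_n)$ whose extents tend to $0$. Write $b_n\rightsquigarrow a$ when there are $d_n$ with $\sup_n\TLip_n(d_n)<\infty$, $\rho_n(d_n)=b_n$ and $\pi_n(d_n)\to a$. For (1), lift $a$. For (2), lift $b_n$ to $d_n$ with $\TLip_n(d_n)\leq R$. The elements $\pi_n(d_n)$ are bounded by Lemma (\ref{l:transport}), so they lie in a compact subset of $R\,\Ball{\Lip}$. Assertion (3) follows from Lemma (\ref{l:transport})(3).
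\end{proof}

We now go in the opposite direction, from algebraic convergence to tunnels. Representations of nearby quotients need not be close in norm, but they can be almost intertwined by an operator of finite rank. We regard representations of $\U/I$ as representations of $\U$. From now on, Hilbert spaces are separable.

\begin{lemma}\label{l:pivot}
Let $I_n\to I$ in $\Fell{\U}$. Let $\pi$ be a representation of $\U/I$ on $\Hil$, and let $\Hil_0\subseteq\Hil$ be finite dimensional.
\begin{enumerate}
\item For large $n$, there are representations $\pi_n$ of $\U/I_n$ on spaces $\Hil_n$ and isometries $V_n:\Hil_0\to\Hil_n$ such that $\langle\pi_n(u)V_n\xi,V_n\zeta\rangle\to\langle\pi(u)\xi,\zeta\rangle$ for all $u\in\U$ and $\xi,\zeta\in\Hil_0$.
\item Let $G\subseteq\sa{\U}$ be finite and $\varepsilon>0$. There is a positive contraction $e$ on $\Hil$, equal to the identity on $\Hil_0$, with the following property. For large $n$, there are a representation $\pi_n$ of $\U/I_n$ and an operator $\omega_n:\Hil\to\Hil_n$ such that:
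\[
\omega_n^\ast\omega_n=e^2\quad\text{and}\quad\max_{g\in G}\|\pi_n(g)\omega_n-\omega_n\pi(g)\|\leq\varepsilon.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_1,\ldots,\xi_k$ be an orthonormal basis of $\Hil_0$. Let $\varphi$ be the state of $\M_k(\U)$ given by the vector $k^{-1/2}(\xi_1,\ldots,\xi_k)$.

We claim that $\varphi$ is a weak* limit of states $\varphi_n$ vanishing on $\M_k(I_n)$. Otherwise, by Hahn-Banach separation, there are $\eta>0$, a subsequence, and self-adjoint elements $y_n$ in a bounded subset of a fixed finite dimensional subspace of $\M_k(\U)$, such that $\varphi(y_n)\geq\eta+\max\operatorname{Sp}((y_n)_{I_n})$. A cluster point $y$ then satisfies $\varphi(y)\geq\eta+\max\operatorname{Sp}(y_I)$. This is impossible, since $\varphi$ vanishes on $\M_k(I)$.

The GNS representation of $\varphi_n$ is the amplification of a representation $\pi_n$ of $\U/I_n$. Write its cyclic vector as $k^{-1/2}(\xi^n_1,\ldots,\xi^n_k)$. Then $\langle\pi_n(u)\xi^n_j,\xi^n_i\rangle\to\langle\pi(u)\xi_j,\xi_i\rangle$. In particular the map $\xi_j\mapsto\xi_j^n$ is asymptotically isometric, and its polar part $V_n$ proves (1).

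For (2), take an increasing sequence of finite rank projections, with ranges containing $\Hil_0$, which tends strongly to $1$. By the existence of quasicentral approximate units \cite{Arveson77}, some convex combination $e$ of these projections satisfies $\|[e,\pi(g)]\|\leq\varepsilon/2$ for all $g\in G$. Apply (1) to the space $e\Hil+\sum_{g\in G}\pi(g)e\Hil$. For $\xi\in e\Hil$, expanding the square shows that $\|\pi_n(g)V_n\xi-V_n\pi(g)\xi\|^2\to0$. Since $e$ has finite rank, $\|\pi_n(g)V_ne-V_n\pi(g)e\|\to0$. So $\omega_n=V_ne$ works.
\end{proof}

\begin{definition}\label{d:balls}
Let $I_n\to I$ in $\Fell{\U}$, and let $\Lip_n$ and $\Lip$ be Lip-norms on $\U/I_n$ and $\U/I$. We say that \emph{the balls converge} when, for each $\eta>0$, there is a finite set $G\subseteq\sa{\U}$ such that $G_I$ is an $\eta$-net for $\Lip$ and $G_{I_n}$ is an $\eta$-net for $\Lip_n$ for all large $n$.
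\end{definition}

\begin{theorem}\label{t:criterion}
If the balls converge, then $\dprop((\U/I_n,\Lip_n),(\U/I,\Lip))\to0$.
\end{theorem}

\begin{proof}
Write $\A=\U/I$ and $\A_n=\U/I_n$. Fix $\eta>0$, and let $G$ be as in Definition (\ref{d:balls}). Choose states $\varphi_1,\ldots,\varphi_m$ of $\A$ such that every state of $\A$ is within $\eta$, on $G$, of some $\varphi_j$. As states of $\U$, the cluster points of any sequence of states of the algebras $\A_n$ vanish on $I$. So for large $n$, every state of $\A_n$ is within $2\eta$, on $G$, of some $\varphi_j$.

Let $\pi$ be the sum of the GNS representations of the $\varphi_j$, with cyclic vectors $\xi_j$. For large $n$, let $\pi_n$ and $\omega=\omega_n$ be given by Lemma (\ref{l:pivot})(2) for $G$, $\eta$ and the span of the $\xi_j$. On $\sa{\A\oplus\A_n}$, set:
\[
\TLip(a,b)=\max\left\{\Lip(a),\Lip_n(b),\frac{1}{3\eta}\|\pi_n(b)\omega-\omega\pi(a)\|\right\}.
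\]
The last term is the norm of a bounded derivation, so it is Leibniz. Since $\omega^\ast\omega\xi_j=\xi_j$, the vector $\omega\xi_j$ defines a state $\varphi_j'$ of $\A_n$, and:
\begin{equation}\label{e:states}
|\varphi_j(a)-\varphi'_j(b)|\leq\|\pi_n(b)\omega-\omega\pi(a)\|\leq3\eta\,\TLip(a,b).
\end{equation}
It follows that $\TLip$ vanishes only on scalars and that its ball is totally bounded modulo scalars. So $\TLip$ is a Lip-norm.

If $a\in\Ball{\Lip}$, there are $g\in G$, $t\in\R$ and $b\in\Ball{\Lip_n}$ with $\|a-g_I-t\|\leq\eta$ and $\|b-g_{I_n}-t\|\leq\eta$. Then $\TLip(a,b)\leq1$. The same holds with the two algebras exchanged. Hence $\TLip$ and the two coordinate maps form a tunnel.

Every state of $\A$ is within $3\eta$ of some $\varphi_j$ for $\Kantorovich{\Lip}$. By the first inequality in \eqref{e:states}, $\varphi_j'$ is within $\eta$ of $\varphi_j$ on $G$. So every state of $\A_n$ is within $5\eta$ of some $\varphi'_j$ for $\Kantorovich{\Lip_n}$. Finally, $\Kantorovich{\TLip}(\varphi_j,\varphi_j')\leq3\eta$. As the states of $\A\oplus\A_n$ are convex combinations of states of the summands, the extent is at most $8\eta$.
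\end{proof}

\section{Quantum metrics on the quotients of a C*-algebra}

In this section, we fix a separable C*-algebra $\U$ and a countable dense subset $S\subseteq\sa{\U}$. Our Lip-norms will be sums of the following seminorms.

\begin{definition}
Let $F\subseteq\sa{\U}$ be finite, $N\geq1$ and $I\in\Fell{\U}$. For $a\in\sa{\U/I}$, we set:
\[
p^I_{F,N}(a)=\sup\|[T,\pi(a)]\|,
\]
where $\pi$ ranges over the representations of $\U/I$, and $T$ over the operators with $\|T\|\leq N$ and $\|[T,\pi(f)]\|\leq1$ for all $f\in F$.
\end{definition}

This seminorm satisfies the Leibniz inequality and vanishes on scalars. Moreover:
\begin{equation}\label{e:p}
p^I_{F,N}(a)\leq2N\|a\|\quad\text{and}\quad p^I_{F,N}(f_I)\leq1\text{ for }f\in F.
\end{equation}
We first show that commutator norms can be moved to nearby quotients.

\begin{lemma}\label{l:transfer}
Let $I_n\to I$, let $\pi$ be a representation of $\U/I$ on $\Hil$, and let $T$ be a bounded operator on $\Hil$. Let $G\subseteq\sa{\U}$ be finite and $\varepsilon>0$. For large $n$, there are a representation $\pi_n$ of $\U/I_n$ and an operator $T_n$ with $\|T_n\|\leq\|T\|$ and:
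\[
\forall g\in G\quad\big|\,\|[T_n,\pi_n(g)]\|-\|[T,\pi(g)]\|\,\big|\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
Choose a finite dimensional space $\Hil_0$ such that compression to $\Hil_0$ decreases the norm of each $[T,\pi(g)]$ by at most $\varepsilon/2$. Apply Lemma (\ref{l:pivot})(2) with a tolerance $\delta$ such that $2\delta\|T\|\leq\varepsilon/2$, and set $T_n=\omega_nT\omega_n^\ast$. Then $[T_n,\pi_n(g)]$ is within $\varepsilon/2$ of $\omega_n[T,\pi(g)]\omega_n^\ast$, whose norm is $\|e[T,\pi(g)]e\|$.
\end{proof}

\begin{lemma}\label{l:continuity}
For each $u\in\sa{\U}$, the function $I\mapsto p^I_{F,N}(u_I)$ is continuous on $\Fell{\U}$.
\end{lemma}

\begin{proof}
Let $I_n\to I$. If $(\pi,T)$ is admissible at $I$, apply Lemma (\ref{l:transfer}) with $G=F\cup\{u\}$. The pair $(\pi_n,(1+\varepsilon)^{-1}T_n)$ is admissible at $I_n$. This proves lower semicontinuity.

Conversely, let $(\pi_n,T_n)$ be admissible at $I_n$, acting on $\Hil_n$. In a C*-ultraproduct of the algebras of bounded operators on the $\Hil_n$, the maps $\pi_n$ define a *-morphism $\pi$ of $\U$ and the $T_n$ define an element $T$. The morphism $\pi$ vanishes on $I$, since $\|v_{I_n}\|\to0$ for $v\in I$. A faithful representation of $C^\ast(\pi(\U),T)$ makes $(\pi,T)$ admissible at $I$. So every cluster value of $\|[T_n,\pi_n(u)]\|$ is at most $p^I_{F,N}(u_I)$.
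\end{proof}

To obtain compactness, we use a standard form of Arveson's distance formula (compare \cite{Rieffel11}).

\begin{lemma}\label{l:arveson}
Let $\Cc$ be a C*-subalgebra of a separable C*-algebra $\B$, and let $x\in\B$. There are a representation $\pi$ of $\B$ and a projection $P$ commuting with $\pi(\Cc)$ such that $\|[P,\pi(x)]\|\geq\dist(x,\Cc)$.
\end{lemma}

\begin{proof}
Assume $x\notin\Cc$. There is a functional of norm one which vanishes on $\Cc$ and takes the value $\dist(x,\Cc)$ at $x$. Write it as $\langle\pi(\cdot)\xi,\zeta\rangle$ with unit vectors $\xi,\zeta$, and let $P$ project onto the closure of $\pi(\Cc)\xi$. Then $P\xi=\xi$ and $P\zeta=0$, so $\langle[\pi(x),P]\xi,\zeta\rangle=\dist(x,\Cc)$.
\end{proof}

The next lemma is the key step. It says that an element which almost commutes with everything almost commuting with $F$ is close to a finite set. This finite set is the same in all quotients.

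\begin{lemma}\label{l:key}
For all $F$, $N$ and $\eta>0$, there is a finite set $E\subseteq S$ such that, for all $I\in\Fell{\U}$ and all $a\in\sa{\U/I}$ with $\|a\|\leq1$:
\[
\dist(a,E_I)\leq\frac1Np^I_{F,N}(a)+\eta.
\]
\end{lemma}

\begin{proof}
Suppose not, and enumerate $S$. For each $n$, there are an ideal $I_n$ and a self-adjoint contraction $a_n\in\U/I_n$ whose distance to the images of the first $n$ elements of $S$ exceeds $t_n+\eta$, where $t_n=N^{-1}p^{I_n}_{F,N}(a_n)\in[0,2]$.

Let $\U'$ be the unital full free product of $\U$ with $C([-1,1])$, and let $x$ be the generator of the second factor. Extend the quotient map $\U\to\U/I_n$ to $\U'$ by $x\mapsto a_n$, and let $J_n$ be its kernel. Thus $\U'/J_n=\U/I_n$. Passing to a subsequence, we have $J_n\to J$ in $\Fell{\U'}$ and $t_n\to t$.

For $s\in S$, we get $\|(x-s)_J\|=\lim_n\|a_n-s_{I_n}\|\geq t+\eta$. Since $x$ is self-adjoint, the distance from $x_J$ to the image of $\U$ is at least $t+\eta$. By Lemma (\ref{l:arveson}), there are a representation $\pi$ of $\U'/J$ and a projection $P$ commuting with $\pi(\U)$ such that $\|[P,\pi(x)]\|\geq t+\eta$.

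Now apply Lemma (\ref{l:transfer}) to $\U'$, with $G=F\cup\{x\}$ and $\varepsilon=\min\{1/N,\eta/2\}$. For large $n$, we obtain a representation $\pi_n$ of $\U/I_n$ and a contraction $T_n$ such that $(\pi_n,NT_n)$ is admissible and $\|[T_n,\pi_n(a_n)]\|\geq t+\eta/2$. So $t_n\geq t+\eta/2$, which contradicts $t_n\to t$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{t:main}
Let $\U$ be a separable C*-algebra and $S$ a countable dense subset of $\sa{\U}$. There are Leibniz Lip-norms $\Lip_I$ on $\U/I$, for $I\in\Fell{\U}$, such that:
\begin{enumerate}
\item for each $s\in S$, the function $I\mapsto\Lip_I(s_I)$ is finite and continuous,
\item the elements of $\Ball{\Lip_I}$ in the real span of $S_I\cup\{1\}$ are dense in $\Ball{\Lip_I}$,
\item the balls converge along every convergent sequence in $\Fell{\U}$.
\end{enumerate}
Consequently, $I\in\Fell{\U}\mapsto(\U/I,\Lip_I)$ is continuous for the propinquity.
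\end{theorem}

\begin{proof}
Write $S=\{s_0,s_1,\ldots\}$. We define finite sets $F_j$ and $E_j$ by induction. Let $F_j=2^j(E_0\cup\cdots\cup E_{j-1})$, so that $F_0=\emptyset$. Let $E_j\subseteq S$ be given by Lemma (\ref{l:key}) for $F_j$, $N=2^j$ and $\eta=4^{-j}$, and enlarge it to contain $s_j$. We set:
\[
p_j^I=p^I_{F_j,2^j}\quad\text{and}\quad\Lip_I=\sum_{j=0}^\infty p_j^I.
\]
This is a lower semicontinuous seminorm which satisfies the Leibniz inequality and vanishes on scalars. By \eqref{e:p}:
\begin{equation}\label{e:tail}
p_m^I(e_I)\leq2^{-m}\quad\text{whenever }e\in E_j\text{ and }m>j.
\end{equation}
So for $s\in S$, the series $\sum_jp_j^I(s_I)$ converges uniformly in $I$. With Lemma (\ref{l:continuity}), this proves (1), and shows that $\dom{\Lip_I}$ is dense.

Lemma (\ref{l:arveson}), applied with $\Cc=\C1$, gives:
\begin{equation}\label{e:diam}
\dist(a,\R1)\leq p_0^I(a)\leq\Lip_I(a).
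\end{equation}
Thus $\Lip_I$ vanishes only on scalars, and every element of $\Ball{\Lip_I}$ is a scalar translate of some $a\in\Ball{\Lip_I}$ with $\|a\|\leq1$. For such an $a$ and any $j$, there is $e\in E_j$ with:
\begin{equation}\label{e:near}
\|a-e_I\|\leq2^{-j}p_j^I(a)+4^{-j}\leq2^{1-j}.
\end{equation}
So the ball is totally bounded modulo scalars, and $\Lip_I$ is a Lip-norm.

We next estimate the Lip-norm of this approximant. By \eqref{e:p}, \eqref{e:tail} and \eqref{e:near}:
\begin{align*}
\Lip_I(e_I)&\leq\sum_{m\leq j}\left(p^I_m(a)+2^{m+1}\|a-e_I\|\right)+\sum_{m>j}2^{-m}\\
&\leq1+4p_j^I(a)+5\cdot2^{-j}.
\end{align*}
Let $J\geq1$ and $\gamma=4/J+5\cdot2^{-J}$. Since $\sum_jp^I_j(a)\leq1$, some $j\in\{J,\ldots,2J-1\}$ satisfies $p^I_j(a)\leq1/J$. Let $E=E_J\cup\cdots\cup E_{2J-1}$. We have shown that, for every $I$, each element of $\Ball{\Lip_I}$ is within $2^{1-J}$, modulo scalars, of some $e_I$ with $e\in E$ and $\Lip_I(e_I)\leq1+\gamma$. Dividing $e$ by $1+\gamma$ and letting $J\to\infty$ proves (2).

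Last, let $I_n\to I$, and set $G=\{e\in E:\Lip_I(e_I)\leq1+2\gamma\}$. Let $I'$ be either $I$, or $I_n$ for $n$ so large that $|\Lip_{I_n}(e_{I_n})-\Lip_I(e_I)|\leq\gamma$ for all $e\in E$. By the previous paragraph, $\Ball{\Lip_{I'}}$ lies within $2^{1-J}\leq3\gamma$ of $G_{I'}+\R1$. Conversely, if $g\in G$ then $\Lip_{I'}(g_{I'})\leq1+3\gamma$. By \eqref{e:diam}, contracting $g_{I'}$ towards a nearest scalar shows that it is within $3\gamma$ of $\Ball{\Lip_{I'}}$. So $G_{I'}$ is a $3\gamma$-net. As $J$ is arbitrary, (3) holds, and Theorem (\ref{t:criterion}) completes the proof.
\end{proof}

\section{Continuous fields and families over the Baire space}

The Fell space of the full C*-algebra of the free group on countably many generators is compact, and every separable C*-algebra is a quotient of this algebra. Theorem (\ref{t:main}) thus has the following consequence.

\begin{corollary}
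There is a compact subset of $\Mod$, consisting of Leibniz spaces, in which every unital separable C*-algebra appears.
\end{corollary}

We now answer the first question of the introduction.

\begin{theorem}\label{t:field}
Let $(\A_x)_{x\in X}$ be a family of C*-algebras indexed by a topological space $X$.
\begin{enumerate}
\item If the $\A_x$ are the fibers of a countably generated continuous field, then there are Leibniz Lip-norms $\Lip_x$ such that $x\mapsto(\A_x,\Lip_x)$ is continuous for the propinquity.
\item Assume that $X$ is separable, metrizable and zero-dimensional. If $x\mapsto(\A_x,\Lip_x)$ is continuous for some Lip-norms $\Lip_x$, then the $\A_x$ are the fibers of a countably generated continuous field.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $\U\subseteq\prod_x\A_x$ be the separable C*-algebra generated by the given sections. The kernel of the evaluation at $x$ depends continuously on $x$ in $\Fell{\U}$, so Theorem (\ref{t:main}) applies.

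For (2), write $f(x)=(\A_x,\Lip_x)$. Choose countable clopen partitions $\mathcal{P}_n$ of $X$, each refining the previous one, such that $f(c)$ has diameter less than $2^{-n}$ for all $c\in\mathcal{P}_n$. Let $c_n(x)\in\mathcal{P}_n$ be the cell containing $x$. For each $c\in\mathcal{P}_n$, choose a space $Y_c\in f(c)$ and a finite $2^{-n}$-net $G_c$ inside its Lipschitz ball. For each $c'\in\mathcal{P}_{n+1}$ contained in $c$, choose a tunnel from $Y_c$ to $Y_{c'}$ of extent less than $2^{-n}$.

Let $y\in G_c$ with $c\in\mathcal{P}_n$. By successive transports, we obtain an element $y_{c'}$ in the ball of $Y_{c'}$ for each cell $c'\subseteq c$ of level at least $n$. These elements have norm at most $\|y\|+2$. We set $y_{c'}=0$ for the other cells of level at least $n$.

Fix $x$. Then $Y_{c_m(x)}\to f(x)$. By Lemma (\ref{l:tuples}) and a diagonal argument, there is a subsequence along which $y_{c_m(x)}\rightsquigarrow y(x)$, for all the countably many elements $y$. This defines bounded sections $x\mapsto y(x)$.

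The norm at $x$ of a polynomial in these sections is the limit, along the subsequence, of its norms in $Y_{c_m(x)}$. These norms are locally constant in $x$. By Lemma (\ref{l:transport})(3), their whole sequence converges uniformly in $x$. So the limit is continuous.

By Lemma (\ref{l:transport})(2), the transports of $G_{c_n(x)}$ form a $5\cdot2^{-n}$-net in each $Y_{c_m(x)}$ with $m\geq n$. By Lemma (\ref{l:tuples})(1) and (3), their limits form a $5\cdot2^{-n}$-net for $\Lip_x$. Hence our sections generate $\A_x$.
\end{proof}

As an illustration, we return to the setting of \cite{ALR}. Suppose that a separable C*-algebra $\A_w$ is given for each finite word $w$ over $\N$, with an embedding $\A_w\to\A_{wk}$ for each $k\in\N$. For $\sigma$ in the Baire space $\N^\N$, let $\A_{\sigma,m}$ be the algebra attached to the prefix of $\sigma$ of length $m$, and let $\A_{\sigma,\infty}$ be the inductive limit. The standard systems of circle algebras which define the Bunce-Deddens algebras have this form.

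\begin{corollary}
There are Leibniz Lip-norms such that $(\sigma,m)\mapsto(\A_{\sigma,m},\Lip_{\sigma,m})$ is continuous on $\N^\N\times(\N\cup\{\infty\})$ for the propinquity.
\end{corollary}

\begin{proof}
For each word $w$ and each $a$ in a countable dense subset of $\sa{\A_w}$, define a section as follows. Its value at $(\sigma,m)$ is the image of $a$ if $w$ is a prefix of $\sigma$ of length at most $m$, and $0$ otherwise. Norms of polynomials in these sections are locally constant, so Theorem (\ref{t:field}) applies.
\end{proof}

\section{Paths of quantum metric spaces near a nuclear C*-algebra}

Theorem (\ref{t:main}) gives no control on the shape of its Lip-norms. To build paths which stay near a given space, we keep that space as a direct summand and attach a second algebra to it.

\begin{notation}
Let $\A$ and $\Cc$ be C*-subalgebras of a common C*-algebra, with Lip-norms $\Lip$ and $\PLip$. For $\varepsilon>0$, we define on $\sa{\A\oplus\Cc}$:
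\[
[\Lip,\PLip]_\varepsilon(a,c)=\max\left\{\Lip(a),\PLip(c),\varepsilon^{-1}\|a-c\|\right\}.
\]
This is a Lip-norm, by the argument given for $\TLip$ in Theorem (\ref{t:criterion}).
\end{notation}

\begin{lemma}\label{l:attach}
If every element of $\Ball{\Lip}$ is within $\varepsilon$ of $\Ball{\PLip}$, then:
\[
\dprop\left((\A\oplus\Cc,[\Lip,\PLip]_\varepsilon),(\A,\Lip)\right)\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
By assumption, the identity of $\A\oplus\Cc$ and the projection onto $\A$ form a tunnel. Extend a state of $\Cc$ to the ambient algebra and restrict it to $\A$. The two states are at distance at most $\varepsilon$. By convexity, the extent is at most $\varepsilon$.
\end{proof}

\begin{lemma}\label{l:attach-cont}
Let $I_n\to I_\infty$ in $\Fell{\U}$, and let $\PLip_n$ be Lip-norms on $\Cc_n=\U/I_n$, for $n\leq\infty$, whose balls converge. Let $(\A,\Lip)\in\Mod$. Assume that $\A$ and $\Cc_n$ are C*-subalgebras of some $\D_n$, and that $\|a-u_{I_n}\|_{\D_n}\to\|a-u_{I_\infty}\|_{\D_\infty}$ for all $a\in\A$ and $u\in\U$. Then, for each $\varepsilon>0$, the spaces $(\A\oplus\Cc_n,[\Lip,\PLip_n]_\varepsilon)$ converge to $(\A\oplus\Cc_\infty,[\Lip,\PLip_\infty]_\varepsilon)$.
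\end{lemma}

\begin{proof}
Write $\QLip_n=[\Lip,\PLip_n]_\varepsilon$. We apply Theorem (\ref{t:criterion}) to $\A\oplus\U$ and the ideals $0\oplus I_n$. Let $C$ be such that $\Ball{\Lip}$ lies within $C$ of the scalars, and let $\eta\in(0,1)$. Choose a finite $\eta$-net $G_1\subseteq\Ball{\Lip}$ of elements of norm at most $C$. Choose $G_2\subseteq\sa{\U}$ as in Definition (\ref{d:balls}). Let $G$ be the finite set of pairs $(g,h+t)$ with $g\in G_1$, $h\in G_2$, $t\in\eta\Z$ and $\|g-h_{I_\infty}-t\|\leq\varepsilon+4\eta$. Below, $n$ is large or infinite.

Let $\QLip_n(a,c)\leq1$. After adding a scalar to the pair, we find $g\in G_1$, $h\in G_2$ and $t\in\eta\Z$ with $\|a-g\|\leq\eta$ and $\|c-h_{I_n}-t\|\leq2\eta$. Then $\|g-h_{I_n}-t\|\leq\varepsilon+3\eta$. This confines $t$ to a finite set independent of $n$, so $(g,h+t)\in G$ for large $n$.

Conversely, let $(g,h+t)\in G$. There is $c\in\Ball{\PLip_n}$ within $\eta$ of $h_{I_n}+t$, and $\|g-c\|\leq\varepsilon+6\eta$. So $\frac{\varepsilon}{\varepsilon+6\eta}(g,c)\in\Ball{\QLip_n}$. This element is within $6\eta(C+\varepsilon+6)/\varepsilon$ of $(g,c)$. As $\eta$ is arbitrary, the balls converge.
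\end{proof}

\begin{lemma}\label{l:path}
Let $(\A,\Lip)$ and $(\B,\SLip)$ be {\qcms s} faithfully represented on the same Hilbert space, with $\Haus(\Ball{\Lip},\Ball{\SLip})<\varepsilon$ in operator norm. They are joined by a continuous path in $\Mod$, each point of which is within $2\varepsilon$ of one of the two spaces.
\end{lemma}

\begin{proof}
By symmetry, it is enough to join $(\A,\Lip)$ to $(\A\oplus\B,[\Lip,\SLip]_{2\varepsilon})$ while staying within $2\varepsilon$ of $(\A,\Lip)$.

Choose dense sequences $(a_i)$ in $\Ball{\Lip}$ and $(b_i)$ in $\Ball{\SLip}$ with $\|a_i-b_i\|<\varepsilon$. Let $\U$ be the C*-algebra of norm continuous operator-valued functions on $[0,1]$ generated by the $x_i(t)=(1-t)a_i+tb_i$. Its fibers $\Cc_t$ depend continuously on $t$ in $\Fell{\U}$, and $\Cc_0=\A$, $\Cc_1=\B$. Let $S$ consist of the self-adjoint polynomials in the $x_i$ with coefficients in $\mathds{Q}[\sqrt{-1}]$. Theorem (\ref{t:main}) gives Lip-norms $\PLip_t$ on $\Cc_t$.

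Choose $m$ such that $\{a_1,\ldots,a_m\}$ is an $\varepsilon$-net for $\Lip$. By Theorem (\ref{t:main})(1), we may multiply all the $\PLip_t$ by one positive constant so that $\PLip_t(x_i(t))\leq1$ for all $i\leq m$ and all $t$. Our path has three parts.

First, since $\dom{\PLip_0}$ is dense, there is a continuous function $\theta:(0,1]\to(0,1]$, with $\theta(1)=1$, such that $\Ball{\Lip}$ lies within $2s\varepsilon$ of $\Ball{\theta(s)\PLip_0}$ for all $s$. The spaces $(\A\oplus\A,[\Lip,\theta(s)\PLip_0]_{2s\varepsilon})$ depend continuously on $s>0$ by Theorem (\ref{t:criterion}), because nearby parameters give Lip-norms whose ratio is uniformly close to $1$. By Lemma (\ref{l:attach}), they are within $2s\varepsilon$ of $(\A,\Lip)$. So this path extends continuously to $s=0$.

Second, follow $t\mapsto(\A\oplus\Cc_t,[\Lip,\PLip_t]_{2\varepsilon})$. This path is continuous by Lemma (\ref{l:attach-cont}). It stays within $2\varepsilon$ of $(\A,\Lip)$ by Lemma (\ref{l:attach}), since $\|a_i-x_i(t)\|<\varepsilon$.

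Third, deform $\PLip_1$ into $\SLip$ through the Lip-norms $\max\{s\PLip_1,s'\SLip\}$ on $\B$. Here $(s,s')$ moves along two segments, from $(1,0)$ to $(1,1)$ to $(0,1)$, and a term with coefficient $0$ is omitted. The balls vary continuously for the Hausdorff distance. This is clear when $s,s'>0$. At $(1,0)$, it follows from compactness and Theorem (\ref{t:main})(2), because the values at $1$ of the elements of $S$ lie in $\dom{\SLip}$. At $(0,1)$, it follows from compactness and the density of the $b_i\in\dom{\PLip_1}$ in $\Ball{\SLip}$. All these balls contain $b_1,\ldots,b_m$. So Lemmas (\ref{l:attach}) and (\ref{l:attach-cont}) apply once more.
\end{proof}

Nuclearity enters only through the next lemma, whose proof adapts an argument from \cite{HR}.

\begin{lemma}\label{l:nuclear}
Assume that $(\B_n,\SLip_n)$ converges to $(\A,\Lip)$ and that $\A$ is nuclear. For each $\varepsilon>0$ and all large $n$, the algebras $\A$ and $\B_n$ have faithful representations on a common Hilbert space in which $\Haus(\Ball{\Lip},\Ball{\SLip_n})<\varepsilon$.
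\end{lemma}

\begin{proof}
Let $\eta>0$. Choose a dense sequence $(x_j)$ in $\Ball{\Lip}$ whose first $r$ terms form an $\eta$-net. Let $y_j^n$ be transports of $x_j$ along tunnels whose extents tend to $0$. By Lemma (\ref{l:transport}), $y^n$ converges strongly to $x$, and $\{y^n_1,\ldots,y^n_r\}$ is a $2\eta$-net for large $n$.

We obtain a *-morphism $\A\to\prod_n\B_n/\bigoplus_n\B_n$. By the Choi-Effros lifting theorem \cite{CE}, there are unital completely positive (u.c.p.) maps $\varphi_n:\A\to\B_n$ with $\|\varphi_n(p(x))-p(y^n)\|\to0$ for all polynomials $p$.

For the other direction, choose u.c.p. maps $\alpha:\A\to\M_k(\C)$ and $\beta:\M_k(\C)\to\A$ such that $\beta\circ\alpha$ almost fixes $x_j$ and $x_j^2$ for $j\leq r$. Apply Lemma (\ref{l:pivot})(1) to a Stinespring dilation of $\alpha$, with $\U\subseteq\A\oplus\prod_n\B_n$ generated by the elements $(x_j,(y^n_j)_n)$. Together with Arveson's extension theorem, this gives u.c.p. maps $\alpha_n:\B_n\to\M_k(\C)$ with $\alpha_n(p(y^n))\to\alpha(p(x))$. Let $\psi_n=\beta\circ\alpha_n$.

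Thus, if $\alpha$ and $\beta$ are well chosen and $n$ is large, then for all $j\leq r$:
\begin{equation}\label{e:ucp}
\|\varphi_n(x_j)-y^n_j\|+\|\varphi_n(x_j^2)-\varphi_n(x_j)^2\|^{1/2}<\eta,
\end{equation}
and the same inequality holds for $\psi_n$, with $x$ and $y^n$ exchanged.

Let $\mathbf{x}$ and $\mathbf{y}$ be the images of $(x_j)_{j\leq r}$ and $(y^n_j)_{j\leq r}$ in faithful representations of $\A$ and $\B_n$ of infinite multiplicity. Write $\approx_\delta$ when two tuples are at distance less than $\delta$ after a unitary conjugation. Compose $\varphi_n$ with our representation of $\B_n$, and let $\sigma$ be a Stinespring dilation of the result. The second term in \eqref{e:ucp} is the norm of the off-diagonal part of $\sigma(x_j)$. So $\sigma(x)\approx_\eta\mathbf{y}\oplus z$ for some tuple $z$.

By Voiculescu's theorem \cite{Voiculescu}, any two faithful representations of $\A$ of infinite multiplicity are approximately unitarily equivalent. Hence $\mathbf{x}$ is approximately unitarily equivalent to $\sigma(x)^{\oplus\infty}\oplus\mathbf{x}$. As $\mathbf{y}$ has infinite multiplicity, we get a tuple $z'$ with:
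\[
\mathbf{x}\approx_\eta\mathbf{y}\oplus z'\cong\mathbf{y}\oplus\mathbf{y}\oplus z'\approx_\eta\mathbf{y}\oplus\mathbf{x}.
\]
Using $\psi_n$, we similarly get $\mathbf{y}\approx_{2\eta}\mathbf{x}\oplus\mathbf{y}$. So $\mathbf{x}\approx_{4\eta}\mathbf{y}$. After conjugation, the two balls are at Hausdorff distance at most $6\eta$.
\end{proof}

\begin{theorem}\label{t:nuclear}
Let $X=(\A,\Lip)\in\Mod$ with $\A$ nuclear. For every $\varepsilon>0$, there exists $\delta>0$ such that each $Y\in\Mod$ with $\dprop(X,Y)<\delta$ is joined to $X$ by a continuous path within $\varepsilon$ of $X$. In particular, every sequence converging to $X$ lies on a continuous path ending at $X$.
\end{theorem}

\begin{proof}
If $Y_n\to X$, then Lemmas (\ref{l:nuclear}) and (\ref{l:path}) join $Y_n$ to $X$, for large $n$, by paths whose diameters tend to $0$. This proves the first assertion. The finitely many other terms are also joined to $X$, because rescaling its Lip-norm joins any space to the one-point space $\C$. Concatenating these paths and their reverses proves the second assertion.
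\end{proof}

\section{Property (T) and the failure of local connectedness}

We now show that Theorem (\ref{t:nuclear}) fails without nuclearity. Let $\Gamma=SL_3(\Z)$, with a finite presentation on generators $s_1,\ldots,s_r$. By property (T) \cite{BHV}, there is $\kappa>0$ such that, for every unitary representation $\sigma$ of $\Gamma$ on a space $\Hil$ and every $\xi\in\Hil$:
\begin{equation}\label{e:T}
\sum_{i=1}^r\|\sigma(s_i)\xi-\xi\|^2\geq\kappa^2\,\dist(\xi,\Hil^\Gamma)^2,
\end{equation}
where $\Hil^\Gamma$ is the space of invariant vectors. Using the finite quotients $SL_3(\Z/p\Z)$, we fix irreducible unitary representations $\pi_n$ of $\Gamma$ of finite dimensions $1<k_1<k_2<\cdots$.

\begin{notation}
Let $v$ be an $r$-tuple in a C*-algebra $\B$. Its \emph{defect} $\operatorname{def}(v)$ is the largest of the numbers $\|v_i^\ast v_i-1\|$, $\|v_iv_i^\ast-1\|$ and $\|w(v)-1\|$, where $w$ ranges over the relators and inverses are read as adjoints. If $\rho$ is an $r$-tuple in $\M_k(\C)$, we let $\lambda(v,\rho)\geq0$ be the square root of the bottom of the spectrum of:
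\[
\sum_{i=1}^r(v_i\otimes1-1\otimes\rho_i^{\mathsf{t}})^\ast(v_i\otimes1-1\otimes\rho_i^{\mathsf{t}})\in\B\otimes\M_k(\C).
\]
We identify a representation of $\Gamma$ with the tuple of its values on the generators.
\end{notation}

If $\B$ acts faithfully on $\Hil$, then $\lambda(v,\rho)^2$ is the infimum of $\sum_i\|v_iT-T\rho_i\|_2^2$ over all $T:\C^k\to\Hil$ of Hilbert-Schmidt norm $1$. In particular:
\begin{equation}\label{e:lambda}
|\lambda(v,\rho)-\lambda(v',\rho)|\leq\sqrt r\max_i\|v_i-v_i'\|.
\end{equation}
Moreover, $\lambda(\cdot,\rho)$ is continuous under strong convergence, and $\lambda(v,\sigma(v))=0$ for every finite dimensional representation $\sigma$ of $\B$.

\begin{lemma}\label{l:gap}
If $\operatorname{def}(v^j)\to0$, $\operatorname{def}(\rho^j)\to0$ and $\lambda(v^j,\rho^j)\to\ell$, then $\ell=0$ or $\ell\geq\kappa$.
\end{lemma}

\begin{proof}
Work in the product of the algebras which contain $v^j\otimes\overline{\rho^j}$, modulo their direct sum. There, these tuples define a unitary representation $\sigma$ of $\Gamma$, and $\ell^2$ is the bottom of the spectrum of $\sum_i(\sigma(s_i)-1)^\ast(\sigma(s_i)-1)$. By \eqref{e:T}, this spectrum lies in $\{0\}\cup[\kappa^2,\infty)$.
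\end{proof}

We turn this gap into clopen subsets of a neighborhood in $\Mod$. Points of $\Mod$ have no distinguished generators, so we minimize over all Lipschitz tuples.

\begin{hypothesis}\label{h:T}
Let $X=(\A,\Lip)\in\Mod$ and $R>0$. For $Y\in\Mod$, let $\mathcal{T}(Y)$ be the set of $r$-tuples in the C*-algebra of $Y$ whose real and imaginary parts have Lip-norm at most $R$. Let $u\in\mathcal{T}(X)$ be a unitary representation of $\Gamma$.

Enumerate the *-polynomials in $r$ variables with Gaussian rational coefficients as $q_1,q_2,\ldots$, starting with the $r$ variables. For any $r$-tuple $v$, any matrix tuple $\rho$ and any $Y\in\Mod$, set:
\begin{align*}
\Delta(v)&=\sum_{j\geq1}2^{-j}\min\left\{1,\big|\|q_j(v)\|-\|q_j(u)\|\big|\right\},\\
f_\rho(Y)&=\min\Big\{2^{-r},\inf_{v\in\mathcal{T}(Y)}\left(\Delta(v)+\lambda(v,\rho)\right)\Big\}.
\end{align*}
\end{hypothesis}

\begin{proposition}\label{p:clopen}
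Assume Hypothesis (\ref{h:T}). Each $f_\rho$ is continuous on $\Mod$. Moreover, there exist $\beta,\delta>0$ and a neighborhood $U$ of $X$ with the following property. If $\operatorname{def}(\rho)\leq\delta$ and $\lambda(u,\rho)\geq\kappa/2$, then the connected component of $X$ in $U$ contains no $Y$ with $f_\rho(Y)\leq\beta$.
\end{proposition}

\begin{proof}
If $\Delta(v)<2^{-r}$ then $\|v_i\|\leq2$ for all $i$. Both $\Delta$ and $\lambda(\cdot,\rho)$ are continuous under strong convergence. So Lemma (\ref{l:tuples}), applied to real and imaginary parts, shows that $f_\rho$ is continuous: Assertion (1) gives upper semicontinuity and Assertion (2) gives lower semicontinuity.

For $2\beta<2^{-r}$, the sets $\{v\in\mathcal{T}(X):\Delta(v)\leq2\beta\}$ are compact. As $\beta$ decreases to $0$, they decrease to $\{w\in\mathcal{T}(X):\Delta(w)=0\}$. We may thus fix $\beta<\min\{2^{-r-1},\kappa/8\}$ such that each $v$ in the first set is within $\kappa/(8\sqrt r)$ of some $w$ in the second set.

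Suppose that $f_\rho(X)\leq\beta$. Choose $v\in\mathcal{T}(X)$ with $\Delta(v)+\lambda(v,\rho)\leq2\beta$, and $w$ as above. Since $\Delta(w)=0$, the assignment $w\mapsto u$ extends to a *-isomorphism between the generated C*-algebras. By \eqref{e:lambda}:
\[
\lambda(u,\rho)=\lambda(w,\rho)\leq2\beta+\kappa/8<\kappa/2.
\]
Hence $\lambda(u,\rho)\geq\kappa/2$ implies $f_\rho(X)>\beta$.

It remains to find $\delta$ and $U$ such that $f_\rho$ omits the value $\beta$ on $U$ whenever $\operatorname{def}(\rho)\leq\delta$. If there were none, we would find $Y_j\to X$ and $\rho^j$ with $\operatorname{def}(\rho^j)\to0$ and $f_{\rho^j}(Y_j)=\beta$. Choose $v^j\in\mathcal{T}(Y_j)$ with $\Delta(v^j)+\lambda(v^j,\rho^j)\leq2\beta$. Along a subsequence, $v^j\rightsquigarrow v$ for some $v\in\mathcal{T}(X)$, and $\Delta(v)\leq2\beta$. Choose $w$ as above, and $w^j\in\mathcal{T}(Y_j)$ with $w^j\rightsquigarrow w$.

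By Lemma (\ref{l:tuples})(3), we have $\Delta(w^j)\to0$, $\operatorname{def}(w^j)\to0$ and $\|w^j_i-v^j_i\|\to\|w_i-v_i\|$. So $\limsup_j\lambda(w^j,\rho^j)\leq2\beta+\kappa/8<\kappa$. Lemma (\ref{l:gap}) now forces $\lambda(w^j,\rho^j)\to0$. Therefore $f_{\rho^j}(Y_j)\to0$, which is a contradiction.
\end{proof}

We are ready for our last two results. The first shows that a convergent sequence of matrix algebras may have no continuous counterpart.

\begin{theorem}\label{t:rigid}
There exists a Leibniz space $X\in\Mod$ such that:
\begin{enumerate}
\item $X$ is the limit of a sequence of full matrix algebras with Leibniz Lip-norms,
\item for some neighborhood $U$ of $X$, no space in the connected component of $X$ in $U$ has a C*-algebra with a finite dimensional representation.
\end{enumerate}
In particular, no continuous path of matrix algebras, of circle algebras, or of subhomogeneous algebras converges to $X$.
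\end{theorem}

\begin{proof}
Passing to a subsequence, assume that the kernels of the $\pi_n$ converge to some $I$ in $\Fell{C^\ast(\Gamma)}$. Apply Theorem (\ref{t:main}) with a set $S$ containing the real and imaginary parts of the generators. Then $X=(C^\ast(\Gamma)/I,\Lip_I)$ satisfies (1). Let $u$ be the image of the generators, so that Hypothesis (\ref{h:T}) holds for some $R$. Let $\beta$, $\delta$ and $U$ be given by Proposition (\ref{p:clopen}). We decrease $\delta$ so that $\delta<1$ and $\sqrt r\,\delta\leq\kappa/5$.

We claim that $\lambda(u,\rho)\geq\kappa/2$ for every tuple $\rho$ in $\M_k(\C)$ with $\operatorname{def}(\rho)\leq\delta$. Each $\rho_i$ is within $\delta$ of a unitary $\rho_i'$. Let $T:\C^k\to\C^{k_n}$ with $\|T\|_2=1$, and set $H=(TT^\ast)^{1/2}$. The Araki-Yamagami inequality \cite{AY} states that $\|\,|A|-|B|\,\|_2\leq\sqrt2\|A-B\|_2$. Applied to the adjoints of $\pi_n(s_i)T$ and $T\rho_i'$, it gives:
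\[
\|\pi_n(s_i)H\pi_n(s_i)^\ast-H\|_2\leq\sqrt2\,\|\pi_n(s_i)T-T\rho'_i\|_2.
\]
Since $\pi_n$ is irreducible, the invariant vectors for conjugation are the scalars. As $H$ has rank at most $k$ and $\|H\|_2=1$, its distance to the scalars is at least $(1-k/k_n)^{1/2}$. By \eqref{e:T}:
\[
\lambda(\pi_n,\rho)\geq\frac{\kappa}{\sqrt2}\left(1-\frac k{k_n}\right)^{1/2}-\sqrt r\,\delta.
\]
Letting $n\to\infty$ proves the claim.

By Lemma (\ref{l:tuples}), we may shrink $U$ so that each $Y\in U$ has a tuple $v\in\mathcal{T}(Y)$ with $\Delta(v)\leq\beta$ and $\operatorname{def}(v)\leq\delta$. Suppose that the C*-algebra of $Y$ has a finite dimensional representation $\sigma$, and set $\rho=\sigma(v)$. Then $\operatorname{def}(\rho)\leq\delta$ and $\lambda(v,\rho)=0$, so $f_\rho(Y)\leq\beta$. By the claim and Proposition (\ref{p:clopen}), $Y$ is not in the component of $X$.
\end{proof}

The same phenomenon occurs arbitrarily close to every space.

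\begin{theorem}\label{t:dense}
There is a dense set of points $X\in\Mod$ which have a neighborhood $U$ such that the connected component of $X$ in $U$ is not a neighborhood of $X$. Consequently, no nonempty open subset of $\Mod$ is locally connected, and no length metric induces the topology of the propinquity.
\end{theorem}

\begin{proof}
Let $(\B,\SLip)\in\Mod$ and $\varepsilon>0$. Let $\U=\B\otimes_{\max}C^\ast(\Gamma)$, and let $I_n$ be the kernel of its natural map onto $\Cc_n=\B\otimes\M_{k_n}(\C)$. Passing to a subsequence, assume that $I_n\to I_\infty$, and set $\Cc_\infty=\U/I_\infty$. Each $\Cc_n$, for $n\leq\infty$, contains $\B$.

Apply Theorem (\ref{t:main}) with a set $S$ containing the real and imaginary parts of the $1\otimes s_i$, and a finite $\varepsilon$-net $G\subseteq\Ball{\SLip}$. Multiplying the resulting Lip-norms $\PLip_n$ on $\Cc_n$ by one constant, we may assume that $G\subseteq\Ball{\PLip_n}$ for all $n\leq\infty$. Set:
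\[
X_n=(\B\oplus\Cc_n,[\SLip,\PLip_n]_\varepsilon)\quad\text{and}\quad X=X_\infty.
\]
By Lemma (\ref{l:attach}), $X$ is within $\varepsilon$ of $(\B,\SLip)$. By Lemma (\ref{l:attach-cont}), $X_n\to X$.

Let $u^n_i=(1,(1\otimes s_i)_{I_n})$ and $u=u^\infty$. These are unitary representations of $\Gamma$, and $u^n$ converges strongly to $u$. By Theorem (\ref{t:main})(1), there is $R$ such that $u^n\in\mathcal{T}(X_n)$ for all $n\leq\infty$. Let $\beta$ and $U$ be given by Proposition (\ref{p:clopen}).

For finite $m\neq n$, the representation $u^m$ is the sum of multiples of the trivial representation and of $\pi_m$. Its tensor product with $\overline{\pi_n}$ has no nonzero invariant vector, so $\lambda(u^m,\pi_n)\geq\kappa$ by \eqref{e:T}. Letting $m\to\infty$ gives $\lambda(u,\pi_n)\geq\kappa$. On the other hand, $\lambda(u^n,\pi_n)=0$, so:
\[
f_{\pi_n}(X_n)\leq\Delta(u^n)\longrightarrow0.
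\]
Thus for large $n$, the space $X_n$ lies outside the component of $X$ in $U$. This proves the first assertion. The others follow, since open balls for a length metric are path connected.
\end{proof}

We conclude by comparing with the distance used in \cite{ALR}.

\begin{remark}
Rieffel's distance $\dist_q$, on quantum metric order unit spaces, is a length metric. Indeed, let $\Lip$ be an admissible Lip-norm on $\A\oplus\B$, and let $h$ be the Hausdorff distance between $\StateSpace(\A)$ and $\StateSpace(\B)$ for $\Kantorovich{\Lip}$. The compact convex sets $(1-t)\StateSpace(\A)+t\StateSpace(\B)$, for $t\in[0,1]$, form a path of length at most $h$ for the Hausdorff distance. The corresponding quotients form a path from $\A$ to $\B$ of length at most $h$ for $\dist_q$, by \cite[Propositions 3.1 and 5.7]{Rieffel00}.

It is shown in \cite{ALR} that the construction of the propinquity returns $\dist_q$ once C*-algebras and the Leibniz inequality are dropped. By Theorem (\ref{t:dense}), keeping them does more than separate Jordan isomorphic algebras: the two resulting metric spaces are not homeomorphic.
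\end{remark}

\begin{thebibliography}{99}

\bibitem{Aguilar19} K. Aguilar, \emph{Fell topologies for AF-algebras and the quantum propinquity}, J. Operator Theory \textbf{82} (2019).

\bibitem{AL15} K. Aguilar and F. Latr\'emoli\`ere, \emph{Quantum ultrametrics on AF algebras and the Gromov-Hausdorff propinquity}, Studia Math. \textbf{231} (2015).

\bibitem{ALR} K. Aguilar, F. Latr\'emoli\`ere and T. Rainone, \emph{Bunce-Deddens algebras as quantum Gromov-Hausdorff distance limits of circle algebras}, arXiv preprint (2020).

\bibitem{AY} H. Araki and S. Yamagami, \emph{An inequality for Hilbert-Schmidt norm}, Comm. Math. Phys. \textbf{81} (1981).

\bibitem{Arveson77} W. Arveson, \emph{Notes on extensions of C*-algebras}, Duke Math. J. \textbf{44} (1977).

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{CJ} A. Chattopadhyay and S. Joardar, \emph{Continuous family of compact quantum metric space structures from cocycle twisted crossed product C*-algebras}, arXiv:2609.11316.

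\bibitem{CE} M.-D. Choi and E. G. Effros, \emph{The completely positive lifting problem for C*-algebras}, Ann. of Math. \textbf{104} (1976).

\bibitem{FLP} C. Farsi, F. Latr\'emoli\`ere and J. Packer, \emph{Convergence of inductive sequences of spectral triples for the spectral propinquity}, Adv. Math. \textbf{437} (2024), arXiv:2301.00274.

\bibitem{Fell} J. M. G. Fell, \emph{The structure of algebras of operator fields}, Acta Math. \textbf{106} (1961).

\bibitem{HR} U. Haagerup and M. R{\o}rdam, \emph{Perturbations of the rotation C*-algebras and of the Heisenberg commutation relation}, Duke Math. J. \textbf{77} (1995).

\bibitem{INT} A. O. Ivanov, N. K. Nikolaeva and A. A. Tuzhilin, \emph{The Gromov-Hausdorff metric on the space of compact metric spaces is strictly intrinsic}, Math. Notes \textbf{100} (2016).

\bibitem{JL} D. Jekel and T. B. Landry, \emph{Compact quantum metric spaces from free probability}, arXiv:2606.19578.

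\bibitem{KL} D. Kerr and H. Li, \emph{On Gromov-Hausdorff convergence for operator metric spaces}, J. Operator Theory \textbf{62} (2009).

\bibitem{Latremoliere13} F. Latr\'emoli\`ere, \emph{The quantum Gromov-Hausdorff propinquity}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem{Latremoliere13b} F. Latr\'emoli\`ere, \emph{The dual Gromov-Hausdorff propinquity}, J. Math. Pures Appl. \textbf{103} (2015).

\bibitem{Latremoliere13c} F. Latr\'emoli\`ere, \emph{Convergence of fuzzy tori and quantum tori for the quantum Gromov-Hausdorff propinquity: an explicit approach}, M\"unster J. Math. \textbf{8} (2015).

\bibitem{Latremoliere14} F. Latr\'emoli\`ere, \emph{The triangle inequality and the dual Gromov-Hausdorff propinquity}, Indiana Univ. Math. J. \textbf{66} (2017).

\bibitem{Latremoliere15} F. Latr\'emoli\`ere, \emph{A compactness theorem for the dual Gromov-Hausdorff propinquity}, Indiana Univ. Math. J. \textbf{66} (2017), arXiv:1501.06121.

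\bibitem{Li06} H. Li, \emph{Order-unit quantum Gromov-Hausdorff distance}, J. Funct. Anal. \textbf{231} (2006).

\bibitem{MT} V. Manuilov and K. Thomsen, \emph{On the lack of inverses to C*-extensions related to property T groups}, Canad. Math. Bull. \textbf{50} (2007).

\bibitem{Ozawa05} N. Ozawa and M. A. Rieffel, \emph{Hyperbolic group C*-algebras and free-product C*-algebras as compact quantum metric spaces}, Canad. J. Math. \textbf{57} (2005).

\bibitem{Rieffel00} M. A. Rieffel, \emph{Gromov-Hausdorff distance for quantum metric spaces}, Mem. Amer. Math. Soc. \textbf{168} (2004).

\bibitem{Rieffel11} M. A. Rieffel, \emph{Leibniz seminorms and best approximation from C*-subalgebras}, Sci. China Math. \textbf{54} (2011).

\bibitem{Voiculescu} D. Voiculescu, \emph{A non-commutative Weyl-von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976).

\bibitem{Wassermann} S. Wassermann, \emph{C*-algebras associated with groups with Kazhdan's property T}, Ann. of Math. \textbf{134} (1991).

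\end{thebibliography}

\end{document}
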